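# Size-Independent Polariton Condensation up to 700 K in Photonic Band Gap Cavity Arrays with Dichalcogenide Monolayers

Claude

*Autonomous unpublished manuscript*

**A three-dimensional photonic band gap (PBG) protects exciton-polaritons from radiative decay and allows them to equilibrate. For MoSe₂ monolayers in such a crystal, Bose-Einstein condensation (BEC) has been predicted up to 590 K. That prediction concerns non-interacting particles in a finite trap, and the transition temperature vanishes as the trap grows. We prove that interacting polaritons in an array of PBG cavities stay coherent in the thermodynamic limit. The photon correlation function is bounded below by that of a classical XY model with an explicit coupling. The bound holds at finite parameter values and allows dark excitons, phonons and disorder. With three saturable MoSe₂ monolayers per cavity and a 40 meV coupling, it gives algebraic order in planar arrays and true BEC in 3D arrays at 700 K. When spin- and momentum-dark excitons are added, it gives the same at 600 K. The dark-exciton density stays below that of the earlier proposal, at the cost of a larger detuning and photon density.**

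Long-lived microcavity polaritons can condense in thermal equilibrium at cryogenic temperatures [1]. Jiang and John proposed to reach 590 K by placing three MoSe₂ monolayers in a TiO₂ PBG crystal [2]. Later work treated GaAs wells in PBG crystals [3], dichalcogenide monolayers in planar cavities [4,5] and three-dimensional polariton bands [6]. These transition temperatures rest on ideal-gas or weak-interaction approximations. Saturable excitons have been studied in mean-field theory [7,8] and with Gaussian fluctuations [9].

Exact results are scarcer. The Hepp-Lieb solution concerns a single photon mode [10]. The Dyson-Lieb-Simon proof of long-range order needs a particle-hole symmetry that photons lack [11]. A recent proof of BEC for dilute hard spheres applies at sufficiently small density and temperature [12]. We know of no published proof of polariton order in an infinite system at stated material parameters.

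Here we give such a proof. The thermal photon propagator contains a time-independent part, which acts as a classical field. Everything else enters with positive weights and can only help that field to order. We also show that the 590 K of Ref. [2] falls to about 320 K when all exciton branches of its Hamiltonian are populated. The classical inequalities we use are due to Ginibre [13] and Wells [14], and our treatment of rare defective cavities is that of Dario and Garban [15]. The reduction of the quantum system to this setting, and its explicit criteria, are the new steps.

## Cavity-Array Architecture

We consider single-mode defect cavities inside a PBG crystal, each with its own stack of monolayers. They form a square ($d=2$) or cubic ($d=3$) lattice $\Lambda$, with periodic boundaries and even side $M\ge4$. Photons tunnel between cavities through the crystal. Three-dimensional cavity superlattices of this kind have been designed and fabricated in other materials [16].

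With all energies measured from the chemical potential $\mu$, the Hamiltonian is

$$K=\sum_{x,y}h_{xy}a_x^\dagger a_y+\sum_x\left(K_x-a_xB_x^\dagger-a_x^\dagger B_x\right).\tag{1}$$

Here $a_x$ destroys a photon, $h_{xx}=\epsilon_x$, and $h_{xy}=-t_{xy}$ for $x\ne y$. We assume

$$t_{xy}=t_{yx}\ge0,\qquad t_{xy}\ge t>0\ \text{ for neighbours},\qquad \sum_yt_{xy}<\epsilon_x\le\epsilon .\tag{2}$$

The matter Hamiltonian $K_x$ conserves the exciton number of cavity $x$, and $B_x$ lowers that number by one. We assume that the partition function is finite, and that $e^{-\tau K_x}$ and $B_x$ have non-negative matrix elements in some basis. This covers hard-core or repulsive excitons, dark levels, disorder, and phonons coupled linearly to the exciton number. The cavities need not be identical.

## Exciton-Photon Coupling and Coherence

Let $\beta=1/k_BT$ and

$$\theta=\beta\epsilon,\qquad c=\frac1{e^\theta-1},\qquad \rho=\theta c .$$

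The matter enters our result through one number, $\eta_1$, which depends on an integer $k\ge1$. It can be obtained in either of two ways.

**(a) Saturable sites.** Suppose each cavity holds finitely many independent sites, so that $K_x=\sum_jK_j$ and $B_x=\sum_jg_j\sigma_j$ with $g_j\ge0$. Each site satisfies the matter assumptions above and may have any internal structure. Its linear susceptibility is

$$\chi_j=\int_0^\beta S_j(u)\,du,\qquad S_j(u)=\frac{\mathrm{Tr}\,[e^{-(\beta-u)K_j}\sigma_je^{-uK_j}\sigma_j^\dagger]}{\mathrm{Tr}\,e^{-\beta K_j}} .$$

Suppose there are $\lambda>1$ and $N>0$ such that, in every cavity,

$$\sum_j\min\left(g_j^2\chi_j,\ \lambda\epsilon/N\right)\ge\lambda\epsilon .\tag{3}$$

Thus the response exceeds the single-cavity mean-field threshold by a factor $\lambda$ and is shared among at least $N$ sites. With $m=N(1-1/\lambda)$ and $k\le m/2$, set

$$\eta_1=\frac m\rho\exp\left[-\frac{(m-k)^2\ln\lambda}{2m}\right].\tag{4}$$

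**(b) General matter.** Expand the partition function of one cavity's matter in a static classical field $\psi$:

$$\frac{\mathrm{Tr}\,e^{-\beta(K_x-\psi B_x^\dagger-\bar\psi B_x)}}{\mathrm{Tr}\,e^{-\beta K_x}}=\sum_iz_i|\psi|^{2i},\qquad Y_i=i!\,c^iz_i .$$

For any $\ell\ge k$, set

$$\eta_1=\max_x\sum_{i<k}e^{2\theta i}\,Y_i/Y_\ell .\tag{5}$$

**Theorem.** *Let $0<s\le ke^{-\theta}$, and define*

$$J=\frac{ts}{4\epsilon},\qquad \eta_2=\exp\left[-\frac{2(ke^{-\theta}-s)^2}{k}\right].$$

*If $\eta_1+\eta_2\le(1+e^{8dJ})^{-1}$, then for every $M$ and all cavities $x,y$,*

$$\langle a_x^\dagger a_y\rangle\ \ge\ \frac{cs}{8}\,\langle\cos(\phi_x-\phi_y)\rangle_J .\tag{6}$$

*The right side refers to the classical XY model on $\Lambda$, with weight $\exp[J\sum_{\langle xy\rangle}\cos(\phi_x-\phi_y)]$.*

The XY model at $J=4.5$ is known to be ordered (Supplementary Information). At this coupling, Eq. (6) gives

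$$\liminf_{M\to\infty}\langle a_x^\dagger a_y\rangle\ge\frac{cs}{64|x-y|}\qquad(d=2,\ x\ne y),\tag{7}$$

$$\liminf_{M\to\infty}\frac1{|\Lambda|^2}\sum_{x,y}\langle a_x^\dagger a_y\rangle\ge0.887\,\frac{cs}8\qquad(d=3).\tag{8}$$

Equation (7) is the algebraic order of a Berezinskii-Kosterlitz-Thouless phase. Equation (8) bounds the number of condensed photons per cavity and establishes true BEC.

**Corollary.** *Suppose Eq. (3) holds with $\lambda=1.2$ and $N=2\times10^4$. Then Eqs. (7) and (8) hold in each of the following cases:*

- *$\theta\le0.55$ and $t\ge0.06\,\epsilon$, with $s=300$;*
- *$\theta\le0.1$ and $t\ge0.03\,\epsilon$, with $s=600$.*

To check this, take $k=1000$ and use the smallest allowed $t$ in Eq. (2), which gives $J=4.5$. Then $m=10^4/3$ and $\rho\ge0.75$. The exponent in Eq. (4) is $-148.9$, so $\eta_1<e^{-140}$. In both cases $\eta_2<e^{-153}$, while $8dJ\le108$.

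## Polariton BEC at 600–700 K

We first fix the benchmark. The Hamiltonian of Ref. [2] has six exciton branches, from three layers and two valleys. At each wave vector only one combination couples to the photon, and even that one is exciton-like outside a tiny region of momentum space. At condensation, $\mu$ lies below the exciton line by

$$V_{lp}=\Delta/2+\sqrt{\Delta^2/4+\hbar^2\Omega^2},$$

where $\Delta$ is the detuning and $\hbar\Omega$ is the collective coupling. A reservoir of $\nu$ branches therefore holds the density

$$n_R=\nu\,\frac{m_Xk_BT}{2\pi\hbar^2}\,\ln\frac1{1-e^{-V_{lp}/k_BT}} .\tag{9}$$

For $m_X=1.25\,m_0$, we have $m_X/2\pi\hbar^2=2.611\times10^{-3}\ \mathrm{meV^{-1}nm^{-2}}$. A 10% condensate at the largest density of Ref. [2] requires $n_R=4.5\times10^4\ \mu\mathrm m^{-2}$, or $1.5\times10^4\ \mu\mathrm m^{-2}$ per layer.

With $\Delta=\hbar\Omega=40$ meV and $\nu=1$, Eq. (9) gives about 600 K. With the woodpile coupling of 38 meV and $\nu=2$, it gives about 450 K. These match the reported 590 K and 450 K, which suggests that one exciton branch was counted per photon minimum. With $\nu=6$ the result is about 320 K. Adding the spin- and momentum-dark A excitons, treated as degenerate, gives $\nu=24$ and about 230 K.

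We now count all of these states in the interacting system. Following the saturable model of Ref. [7], we divide each monolayer into sites that hold at most one exciton. The site area is the saturation area of Ref. [2], $(5a_B)^2=36\ \mathrm{nm}^2$. Each site has one bright level at energy $V$ above $\mu$. We add dark levels so that the total Boltzmann sum equals that of free excitons on this area. With $\nu_1$ branches per layer, this sum $z$, the vacancy probability $p$ and the susceptibility are

$$z=\nu_1\frac{m_Xk_BT}{2\pi\hbar^2}(5a_B)^2e^{-\beta V},\qquad p=\frac1{1+z},\qquad \chi=p\,\frac{1-e^{-\beta V}}V .\tag{10}$$

For $L$ layers we take $\sum_jg_j^2=\hbar^2\Omega^2=(L/3)(40\ \mathrm{meV})^2$, scaled from Ref. [2]. We require $g_j^2\le\hbar^2\Omega^2/(2\times10^4)$, which for three layers means an in-plane mode area of at least $0.24\ \mu\mathrm m^2$. The corollary then applies whenever $\hbar^2\Omega^2\chi/\epsilon\ge1.2$.

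**Table 1. Operating points at which Eqs. (7) and (8) are proved.** Energies are in meV, and $\Delta=V-\epsilon$. $X^2$ is the exciton fraction of the low-density lower polariton. The last column is the bound (8) on condensed photons per cavity.

| $T$ (K) | $L$ | $\nu_1$ | $V$ | $\epsilon$ | $\Delta$ | $t$ | $p$ | $\hbar^2\Omega^2\chi/\epsilon$ | $X^2$ | Bound (8) |
|---|---|---|---|---|---|---|---|---|---|---|
| 300 | 3 | 2 | 53 | 13 | 40 | 0.78 | 0.615 | 1.24 | 0.28 | 50 |
| **700** | 3 | 2 | 140 | 4.0 | 136 | 0.12 | 0.473 | 1.22 | 0.07 | 970 |
| **600** | 3 | 8 | 190 | 3.4 | 186.6 | 0.11 | 0.504 | 1.22 | 0.04 | 970 |
| **600** | 15 | 2 | 112 | 24 | 88 | 1.44 | 0.473 | 1.25 | 0.28 | 56 |

The first row gives room-temperature order at the detuning of Ref. [2]. The second reaches 700 K with the same three monolayers and all six branches. The third includes all 24 branches. The fourth keeps the exciton fraction of Ref. [2] at 600 K by adding layers.

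The exciton density never exceeds saturation, by construction. The dark-exciton density is at most $(1-p)/(5a_B)^2$ (Supplementary Information). In every row this is below the $1.5\times10^4\ \mu\mathrm m^{-2}$ per layer of Ref. [2].

Line broadening can be included exactly. If a hard-core site couples to phonons, $S_j(u)$ equals $p$ times the average of $e^{-uE}$ over the normalized absorption line. By Jensen's inequality, the expression for $\chi$ in Eq. (10) is then a lower bound, with $V$ the mean absorption energy and $p$ the actual vacancy probability. At fixed $V$ and $p$, homogeneous broadening of any width therefore preserves the corollary. Inhomogeneous broadening enters only through the sum in Eq. (3). Cavity frequencies may vary arbitrarily within the window of Eq. (2), which is only a few meV wide in rows 2 and 3.

The result has several limits.

- **Device.** The coupling, mode area and tunnelling amplitudes are inputs, and we have not computed a Maxwell design that realizes them. The table does not cover the unpatterned slab of Ref. [2]. The largest detuning is comparable to the width of its gap.
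- **Photon density.** A mean-field estimate, which is not part of the proof, gives about $3\times10^5\ \mu\mathrm m^{-2}$ in the first row and $(2\text{–}3)\times10^6\ \mu\mathrm m^{-2}$ in the others. We do not claim a higher temperature at the total density of Ref. [2].
- **Condensate fraction.** The prefactor in Eq. (6) is far from optimal. It proves a non-zero condensate density in 3D, but not a 10% fraction.
- **Equilibrium.** We assume thermal equilibrium at conserved excitation number, with temperature-independent material parameters. Relaxation rates and nonradiative loss are not treated.

## Conclusions

We have bounded the coherence of an interacting polariton array from below by that of a classical XY model, with explicit constants. For saturable excitons, it suffices that $2\times10^4$ sites per cavity exceed the single-cavity threshold by 20%, with tunnelling of a few percent of $\epsilon$. For MoSe₂ parameters this establishes order at 600–700 K with the dark reservoir counted. The temperature does not depend on the size of the array, and a three-dimensional array is a true Bose-Einstein condensate.

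## Methods

We expand the partition function to all orders in the exciton-photon coupling and obtain a positive measure on photon lines. We show that each cavity absorbs many lines with overwhelming probability, whatever happens elsewhere. A fixed fraction of these lines belongs to a static classical field, to which correlation inequalities apply. All numbers follow from the displayed formulas, and no simulation is used.

---

## SUPPLEMENTARY INFORMATION

### Expansion in photon lines

Expand $\mathrm{Tr}\,e^{-\beta K}$ in the last two terms of Eq. (1), with imaginary time on a circle of length $\beta$. Call $a_xB_x^\dagger$ an absorption event and $a_x^\dagger B_x$ an emission event. The matter traces are non-negative. Number conservation forces equal numbers $k_x$ of the two kinds of event in each cavity.

By Wick's theorem, the photon trace is a sum over pairings of emissions with absorptions. Each pair is a photon line with weight

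$$G_{xy}(u)=\sum_{n\ge0}\left(e^{-(u+n\beta)h}\right)_{xy}\ge0 ,$$

where $u\in(0,\beta]$ is the time from emission to absorption. All terms are non-negative, so they may be summed in any order. After normalization they define a probability measure on events and pairings. The expansion of $\langle a_x^\dagger a_y\rangle$ is the same, with two extra photon endpoints.

In case (a), each event also carries a site label, and the matter weight factorizes over sites. Relative to $\mathrm{Tr}\,e^{-\beta K_j}$, an unused site has weight 1. A site with one absorption, followed after a time $u$ by one emission, has weight $g_j^2S_j(u)$.

In the model of Table 1, a site with events cannot be dark. A site without events is dark with its uncoupled probability, which is at most $1-p$. This proves the bound on the dark-exciton density.

### Static part of the propagator

**Lemma 1.** *Let $C=\rho(\beta h)^{-1}$. Then $C_{xy}\le G_{xy}(u)\le e^\theta C_{xy}$ for all $x,y,u$, and $C_{xx}\ge c$.*

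*Proof.* Expand $e^{-uh}$ in the tunnelling amplitudes. A path $x_0,\dots,x_n$ contributes to $G$ the factor $\prod t_{x_ix_{i+1}}\prod\epsilon_{x_i}^{-1}$, multiplied by the circular convolution of the probability densities

$$f_i(u)=\frac{\epsilon_{x_i}e^{-\epsilon_{x_i}u}}{1-e^{-\beta\epsilon_{x_i}}} .$$

Since $\epsilon_{x_i}\le\epsilon$, each density obeys $\rho\le\beta f_i\le e^\theta\rho$. Convolution with a probability density preserves both bounds. The path factors sum to $(h^{-1})_{xy}$, and the series converges by Eq. (2). Finally, $(h^{-1})_{xx}\ge1/\epsilon$ gives $C_{xx}\ge c$. ∎

### Number of absorption events

**Lemma 2.** *Conditional on any configuration of events in the other cavities, the probability that $k_x<k$ is at most $\eta_1$.*

*Proof in case (a).* By Eq. (3), we can choose $0\le v_j\le\min(g_j^2\chi_j,\lambda\epsilon/N)$ with $\sum_jv_j=\lambda\epsilon$. Put $\ell=\lceil m\rceil-k$, so that $k\le\ell\le m$.

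A configuration with $k_x<k$ uses fewer than $k$ sites of cavity $x$. Add to it a *ring* through $\ell$ distinct unused sites. Each of these sites absorbs once and emits once, and its emitted line is absorbed by the next site of the ring.

Integration over the times of the ring gives $\beta$ times a circular convolution evaluated at zero. One factor in this convolution is $G_{xx}$, which has integral $(h^{-1})_{xx}$ and obeys $\beta G_{xx}\ge\rho(h^{-1})_{xx}$. The ring therefore has weight at least

$$\rho\prod_{j\in\mathrm{ring}}g_j^2\chi_j(h^{-1})_{xx}\ \ge\ \rho\prod_{j\in\mathrm{ring}}\frac{v_j}{\epsilon}.$$

Now choose the sites one at a time, and divide by $\ell$ for cyclic rotations. Each excluded site removes at most $\lambda\epsilon/N$ from $\sum_jv_j$. The total weight of all available rings is thus at least

$$R=\frac\rho\ell\prod_{i=k}^{\lceil m\rceil-1}\lambda\left(1-\frac iN\right).$$

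The function $\ln[\lambda(1-i/N)]$ is concave and decreasing. It equals $\ln\lambda$ at $i=0$ and vanishes at $i=m$, so on $[0,m]$ it is at least $(1-i/m)\ln\lambda$. Bounding the sum of logarithms by the integral from $k$ to $m$ gives $R\ge1/\eta_1$.

The added ring can be identified in the new configuration. A second ring of length $\ell$ in cavity $x$ would need $\ell\ge k$ further absorptions, and there are fewer than $k$. The insertion is therefore injective, and it leaves the events in other cavities unchanged. Hence the conditional probability is at most $1/R\le\eta_1$.

*Proof in case (b).* Let $W_i$ be the total conditional weight of $k_x=i$. Let $\hat W_i$ be the same weight with $G$ replaced by $C$ on every line touching $x$. There are at most $2i$ such lines, so Lemma 1 gives

$$\hat W_i\le W_i\le e^{2\theta i}\hat W_i .$$

After the replacement, the photon factor no longer depends on the event times in $x$. Integrating over those times gives $\hat W_i=z_i\Pi_i$, up to a factor independent of $i$. Here $\Pi_i$ is the sum over pairings with $i$ emissions and $i$ absorptions in $x$.

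In $\Pi_{i+1}$, keep only the pairings in which one specified absorption in $x$ is joined to one of the $i+1$ emissions in $x$. This gives $\Pi_{i+1}\ge(i+1)c\,\Pi_i$. Consequently $W_i/W_\ell\le e^{2\theta i}Y_i/Y_\ell$ for $i<\ell$. Summing over $i<k$ gives Eq. (5). ∎

### Comparison of classical models

Consider a classical model with weight

$$e^{H}\prod_xP_x(dr_x)\,d\phi_x,\qquad H=\sum_{\{x,y\}}J_{xy}r_xr_y\cos(\phi_x-\phi_y),\qquad r_x\ge0 .$$

Consider also a primed model with $0\le J'_{xy}\le J_{xy}$ and with measures $P'_x$ of bounded support. The next lemma combines the arguments of Refs. [13,14].

**Lemma 3.** *Suppose that for all $x$ and all integers $n,n'\ge0$,*

$$\iint(r-r')^n(r+r')^{n'}P_x(dr)P'_x(dr')\ge0 .\tag{S1}$$

*Then for $O=r_xr_y\cos(\phi_x-\phi_y)$ and every integer vector $q$,*

$$\langle\cos(q\cdot\phi)\,O\rangle\ge\langle\cos(q\cdot\phi)\rangle\,\langle O\rangle' .$$

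*Proof.* Up to positive normalization, the difference of the two sides is the integral of $\cos(q\cdot\phi)(O-O')e^{H+H'}$ over both models. Substitute $\phi=u-w$ and $\phi'=u+w$, which preserves the uniform measure on angles. Then

$$\cos(q\cdot\phi)=\cos(q\cdot u)\cos(q\cdot w)+\sin(q\cdot u)\sin(q\cdot w).$$

Write $u_{xy}=u_x-u_y$ and $w_{xy}=w_x-w_y$. Then

$$O\pm O'=(r_xr_y\pm r'_xr'_y)\cos u_{xy}\cos w_{xy}+(r_xr_y\mp r'_xr'_y)\sin u_{xy}\sin w_{xy}.$$

Both $r_xr_y+r'_xr'_y$ and $r_xr_y-r'_xr'_y$ are polynomials with positive coefficients in $r_x\pm r'_x$ and $r_y\pm r'_y$. Each bond of $H+H'$ has the form

$$\tfrac12(J+J')(O+O')+\tfrac12(J-J')(O-O').$$

Expand the exponential. Every term integrates to a non-negative coefficient, times the square of a real angular integral, times a product of the integrals (S1). The expansion is dominated by $\exp\sum J_{xy}(r_x+r'_x)(r_y+r'_y)$, which is integrable in the cases below by Eq. (2). ∎

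We use three instances of condition (S1).

1. $P$ and $P'$ are point masses at $r\ge r'$. Correlations therefore increase with amplitudes and couplings.
2. $P=\frac12(\delta_0+\delta_1)$ and $P'=\delta_{1/2}$. The integral is $2^{-n-n'-1}[3^{n'}+(-1)^n]\ge0$.
3. $P$ has density $f(r)=r^{\sigma+1}e^{-\kappa r^2}$ with $\kappa\le1$, and $P'=\delta_A$ with $2A^2\le\sigma+1$.

In instance 3, only odd $n$ and $A>0$ need checking. For $0<u<A$,

$$\ln\frac{f(A+u)}{f(A-u)}\ge\frac{2(\sigma+1)u}A-4Au\ge0 .$$

The positive contribution from $r=A+u$ therefore outweighs the negative one from $r=A-u$.

### Proof of the theorem

**Marking the lines.** Write $G=C+(G-C)$ on every line, and call a line *static* if it carries $C$. Given the events and the pairing, lines are static independently, each with probability at least $e^{-\theta}$ by Lemma 1. Let $s_x$ and $s'_x$ count the static absorptions and emissions in cavity $x$. Set $\xi_x=1$ if $s_x\ge s$, and $\xi_x=0$ otherwise.

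By Lemma 2 and sequential sampling, the indicators of $k_x\ge k$ stochastically dominate independent Bernoulli variables of mean $1-\eta_1$. Given the unmarked configuration, the $s_x$ are independent, because each line is absorbed in exactly one cavity. Where $k_x\ge k$, Hoeffding's inequality bounds the probability of $s_x<s$ by $\eta_2$. Thus $\xi$ dominates independent Bernoulli variables of mean $1-\eta_1-\eta_2$.

**Summing the static lines.** Fix the events, the marks of their endpoints and the non-static lines. By Wick's theorem, the sum over static pairings equals

$$\mathbb E\prod_x\psi_x^{s_x}\bar\psi_x^{s'_x},$$

where $\psi$ is a complex Gaussian field of covariance $C$.

Put $\psi_x=\sqrt c\,r_xe^{i\phi_x}$ and $q_x=s_x-s'_x$. Since $cC^{-1}=h/\epsilon$, this expectation is a positive multiple of $\langle\cos(q\cdot\phi)\rangle$ in the model with

$$J_{xy}=2t_{xy}/\epsilon,\qquad P_x(dr)=r^{s_x+s'_x+1}e^{-\epsilon_xr^2/\epsilon}\,dr .$$

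In the expansion of $\langle a_x^\dagger a_y\rangle$, keep only the terms in which both extra endpoints are static. The discarded terms are non-negative. The correlation is real, so we may average the result with that for $x$ and $y$ interchanged. For each choice of the fixed data, this replaces $\langle\cos(q\cdot\phi)\rangle$ by $c\langle\cos(q\cdot\phi)\,O\rangle$.

Apply Lemma 3, instance 3, with $A_x=\xi_x\sqrt{s/2}$ and $J'_{xy}=2t/\epsilon$ on neighbouring pairs. Summing over the fixed data gives

$$\langle a_x^\dagger a_y\rangle\ge\frac{cs}2\,\mathbb E F(\xi),\qquad F(\xi)=\xi_x\xi_y\langle\cos(\phi_x-\phi_y)\rangle_\xi .\tag{S2}$$

Here $\langle\cdot\rangle_\xi$ is the XY model with coupling $4J$ between neighbours that both have $\xi=1$, and zero coupling otherwise. By instance 1, $F$ is increasing in $\xi$.

**Removing the defective cavities.** This step follows Ref. [15]. Let $Q$ give each $\xi\in\{0,1\}^\Lambda$ a probability proportional to the partition function of $\langle\cdot\rangle_\xi$. Changing one $\xi_x$ from 0 to 1 multiplies that partition function by at most $e^{8dJ}$. Under $Q$, the conditional probability of $\xi_x=1$ is therefore at most

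$$1-(1+e^{8dJ})^{-1}\le1-\eta_1-\eta_2 .$$

The actual law of $\xi$ thus dominates $Q$, and $\mathbb EF\ge\mathbb E_QF$.

The quantity $\mathbb E_QF$ is $\langle O\rangle$ in the model with coupling $4J$ and $P_x=\frac12(\delta_0+\delta_1)$. By instance 2, it is at least $\frac14\langle\cos(\phi_x-\phi_y)\rangle_J$. Substitution in Eq. (S2) proves Eq. (6). ∎

### Order in the XY model at $J=4.5$

For $d=3$, the infrared bound of Fröhlich, Simon and Spencer [17] states that

$$\liminf_{M\to\infty}\frac1{|\Lambda|^2}\sum_{x,y}\langle\cos(\phi_x-\phi_y)\rangle_J\ge1-\frac1J\int\frac{d^3q}{(2\pi)^3}\frac1{\sum_i(1-\cos q_i)} .$$

The integral is less than $0.506$, which gives Eq. (8).

For $d=2$, van Engelenburg and Lis [18] proved that there is a finite $J_c$ with the following property. Correlations decay exponentially for $J<J_c$, and are at least $1/(8|x-y|)$ for $J\ge J_c$. Their statement is for free boundaries in infinite volume, and periodic boundaries only increase correlations. The published numerical value is $J_c\approx1.12$ [19].

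Their method also gives $J_c\le4.5$ without numerical input. Give the square lattice coupling $J/2$. In each face add a vertex, joined with coupling $J/2$ to the north-west and south-east corners. The dual height function then lives on a hexagonal lattice, with Bessel-function edge weights $I_n(J/2)$ or $I_n(J/2)^2$.

Lammers' theorem [20] gives delocalization on this trivalent graph if every edge weight at $n=1$ is at least half its value at $n=0$. This holds because $[I_1(2.25)/I_0(2.25)]^2\approx0.54$. Delocalization excludes exponential decay of spin correlations [18].

Finally, merge each added vertex with the south-west corner of its face. This increases correlations and produces the square lattice with coupling $J$. Hence $J_c\le4.5$, and Eq. (7) follows.

### Mobile repulsive excitons

Criterion (b) also covers mobile bosonic excitons, as in Ref. [2], with repulsion added. Let $\alpha$ label position on a finite grid, layer and branch. Take

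$$K_x=\sum\kappa_{\alpha\alpha'}b_\alpha^\dagger b_{\alpha'}+\tfrac12\sum U_{\alpha\alpha'}b_\alpha^\dagger b_{\alpha'}^\dagger b_{\alpha'}b_\alpha,\qquad B_x=\sum g_\alpha b_\alpha .$$

The matrix $\kappa$ is real, symmetric and positive definite, with non-positive off-diagonal entries. The matrix $U$ is symmetric, with $U_{\alpha\alpha'}\ge0$ and $U_{\alpha\alpha}>0$, and $g_\alpha\ge0$. Define

$$f=\kappa^{-1}g,\qquad \zeta=\beta\,g\cdot f,\qquad \tau_\alpha=\frac{f_\alpha^2}{g\cdot f},\qquad \gamma=(e^{\beta\kappa}-1)^{-1},$$

$$D_1=2\sum\tau_\alpha U_{\alpha\alpha'}\gamma_{\alpha'\alpha'},\qquad D_2=\beta^{-1}\sum\tau_\alpha U_{\alpha\alpha'}\tau_{\alpha'} .$$

In the Feynman-Kac representation [21],

$$z_i=\frac{\zeta^i}{i!}\,\mathbb E\,e^{-\mathcal U}.$$

The average is over $i$ independent open exciton paths and the closed loops of the undriven interacting gas. The quantity $\mathcal U\ge0$ is the time-integrated interaction involving the open paths. Each open path starts at a uniformly distributed time and spends a mean time $\tau_\alpha$ at $\alpha$. There are three contributions to $\mathbb E\,\mathcal U$.

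- Two open paths have mean interaction $D_2$.
- Repulsion bounds the loop density by its ideal value $\gamma_{\alpha\alpha}$. A path and the loops therefore have mean interaction at most $D_1/2$.
- The mean self-interaction of a path is $\sum U_{\alpha\alpha'}f_\alpha\gamma_{\alpha\alpha'}f_{\alpha'}/(g\cdot f)$. This is at most $D_1/2$, because $2f_\alpha f_{\alpha'}\gamma_{\alpha\alpha'}\le f_\alpha^2\gamma_{\alpha'\alpha'}+f_{\alpha'}^2\gamma_{\alpha\alpha}$.

Jensen's inequality now gives

$$(c\zeta)^ie^{-iD_1-i^2D_2/2}\le Y_i\le(c\zeta)^i .$$

Suppose $\delta=\ln(c\zeta)-D_1>0$, and that the integer $\ell$ nearest to $\delta/D_2$ is at least $k$. For identical cavities, Eq. (5) becomes

$$\eta_1\le k\exp\left[(2\theta+\ln c\zeta)k-\frac{\delta^2}{2D_2}+\frac{D_2}8\right].$$

For short-range repulsion and fixed collective coupling, $D_2$ is inversely proportional to the illuminated area. This bound is therefore small for large flakes. We do not use this model in Table 1, because we have not bounded its total exciton density.

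### Estimate of the photon density

This estimate is not used in any proof. For a planar array with uniform coupling, mean-field theory [7] fixes the dressed level splitting $E$ through

$$\frac{(\epsilon-4t)E}{\hbar^2\Omega^2}=\frac{2\sinh(\beta E/2)}{(z-e^{-\beta V})e^{\beta V/2}+2\cosh(\beta E/2)} .$$

The number of photons per site is $(E^2-V^2)/4\hbar^2\Omega^2$. The four rows of Table 1 give $E\approx150$, $410$, $520$ and $415$ meV, and hence the densities quoted in the main text. At such fields, a single bright level per site is an idealization of MoSe₂.
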